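\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathsf D}
\newcommand{\Fc}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On products of three atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a Krull monoid with finite class group $G$ and a prime divisor in each class, and let $\rho_k(H)$ be the largest factorization length of a product of $k$ atoms. We show that all $\rho_k(H)$ with $k\ge2$ attain the classical upper bound whenever $\D(G)=\D^*(G)\ge 2\exp(G)-3$. For $G=C_m\oplus C_{mn}$ with $n\ge3$, we prove that $\rho_3(H)=mn+3m-3$ for all prime powers $m$ and all sufficiently large $m$. We also determine $\rho_3(H)$ for the $p$-groups of odd order whose two largest invariant factors have ratio at most $p$.
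\end{abstract}

\maketitle

\section{Introduction}\label{s1}

For a commutative cancellative monoid $H$, let $\mathcal U_k(H)$ be the set of all $l$ such that some product of $k$ atoms is also a product of $l$ atoms, and let $\rho_k(H)=\sup\mathcal U_k(H)$. Suppose that $H$ is a Krull monoid with finite class group $G$, where $|G|\ge3$, and with a prime divisor in each class. Rings of algebraic integers are the standard examples. Then the sets $\mathcal U_k(H)$ are intervals, and they are determined by the Davenport constant $\D(G)$ and the numbers $\rho_{2k+1}(H)$ (\cite{FG}). These numbers lie between $k\D(G)+1$ and $k\D(G)+\lfloor\D(G)/2\rfloor$.

Gao and Geroldinger \cite{GG09} proved that cyclic groups attain the lower bound. Geroldinger, Grynkiewicz, and Yuan \cite[Theorem 4.1]{GGY} proved that the upper bound is attained for all $k$ if $\D(G)=\D^*(G)$ and every invariant factor of $G$ is repeated. They also showed that $\rho_3(C_m\oplus C_{mn})$ attains it only for $n=1$ and for $m=n=2$ (\cite[Theorem 5.1]{GGY}), and they conjectured that every noncyclic group attains it for large $k$. Fan and Zhong \cite{FZ} confirmed this when $\D(G)=\D^*(G)$. Recently, Geroldinger and Ribas \cite{GR} disproved the conjecture in general. They also showed that $\rho_3(C_2^r\oplus C_{2n})$ attains the upper bound for $n=2$, but not when $n$ is large in terms of $r$. For noncyclic groups that miss the upper bound, the value of $\rho_3$ seems to be known only for a few small groups.

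We strengthen both theorems of \cite{GGY}. Theorem \ref{t3} is a lower bound for arbitrary $G$, and it replaces the hypothesis on repeated invariant factors by the weaker condition $\D^*(G)\ge2\exp(G)-3$. Theorem \ref{t4} is an upper bound for $p$-groups, which meets the lower bound for a family of groups of every rank $r\ge2$. Our main result is Theorem \ref{t5}. It implies that
\[
\rho_3(C_m\oplus C_{mn})=mn+3m-3\qquad\text{for all } n\ge3
\]
whenever $m$ is a prime power or is sufficiently large. For the finitely many remaining $m$, we prove the formula for $n=3$, and up to an error of at most $m/2$ for $n\ge4$. The case $n=2$ remains open, and so do the values $\rho_{2k+1}$ for intermediate $k$ when $\exp(G)$ is large.

\section{Zero-sum sequences and products of three atoms: Background}\label{s2}

Our notation follows \cite{GHK,GGY}, and $[a,b]$ denotes an interval of integers. Let $G$ be a finite abelian group. A \emph{sequence} $S$ over $G$ is an element of the free abelian monoid $\Fc(G)$. We write $|S|$ for its length, $\sigma(S)$ for its sum, and $\Sigma(S)$ for the set of sums of its nontrivial subsequences. We regard the terms of a sequence as labelled, so that we may speak of disjoint subsequences and of complements. An \emph{atom} over $G$ is a minimal zero-sum sequence, $\D(G)$ is the maximal length of an atom, and $\rho_k(G)$ refers to the monoid of zero-sum sequences over $G$. If $G=C_{n_1}\oplus\ldots\oplus C_{n_r}$ with $1<n_1\mid\ldots\mid n_r$, then $\D^*(G)=1+\sum_{i=1}^r(n_i-1)$.

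\begin{proposition}\label{p2}
Let $H$ be a Krull monoid with finite class group $G$, where $|G|\ge3$, and with a prime divisor in each class. Let $k\in\N$.
\begin{enumerate}
\item $\rho_k(H)=\rho_k(G)$.
\item $\rho_{2k}(G)=k\D(G)$ and
$\rho_3(G)+(k-1)\D(G)\le\rho_{2k+1}(G)\le k\D(G)+\lfloor\D(G)/2\rfloor$.
\item $\D(G)\ge\D^*(G)$, with equality for $p$-groups and for groups of rank at most two.
\end{enumerate}
\end{proposition}

\begin{proof}
See \cite[Propositions 2.1 and 2.3, Lemma 3.1]{GGY}.
\end{proof}

For the upper bounds, we encode the weakly reduced factorizations of \cite[Section 4]{GGY} as single sequences. Define $\pi_1,\pi_2,\pi_3\colon G^2\to G$ by $\pi_1(u,v)=u$, $\pi_2(u,v)=v$, and $\pi_3(u,v)=u-v$. A \emph{configuration} is a sequence $W$ over $G^2\setminus\{0\}$ such that, for each $i\in[1,3]$, the nonzero terms of $\pi_i(W)$ form an atom.

\begin{lemma}\label{l2}
If $|G|\ge3$ and $\rho_3(G)>\D(G)+1$, then there is a configuration of length $\rho_3(G)$.
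\end{lemma}

\begin{proof}
Let $U_1U_2U_3=V_1\cdot\ldots\cdot V_\rho$ with atoms $U_i,V_j$ and $\rho=\rho_3(G)$. Write $V_j=S_{j,1}S_{j,2}S_{j,3}$ with $U_i=\prod_jS_{j,i}$. If a nontrivial $S_{j,i}$ had sum zero, then $U_i=V_j$, whence $\rho\le1+\rho_2(G)=1+\D(G)$. So this does not occur. Replacing disjoint proper subsequences of an atom by their sums gives an atom. Hence $\prod_j(\sigma(S_{j,1}),-\sigma(S_{j,2}))$ is a configuration.
\end{proof}

We always write a configuration as $W=ABCT$, where $A$, $B$, and $C$ consist of all terms of the form $(g,g)$, $(g,0)$, and $(0,g)$ respectively. The automorphisms $(u,v)\mapsto(v,u)$ and $(u,v)\mapsto(u,u-v)$ permute the $\pi_i$ up to sign, so the roles of $A,B,C$ may be permuted freely. The definition gives
\begin{equation}\label{e21}
|A|,\,|B|,\,|C|\ \ge\ |W|-\D(G).
\end{equation}
Moreover, if $W'\mid W$ and $\sigma(W')=(u,v)$, then
\begin{equation}\label{e22}
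\text{$W'$ or its complement divides }
\begin{cases}A&\text{if }u=v,\\ B&\text{if }v=0,\\ C&\text{if }u=0.\end{cases}
\end{equation}

\section{An inductive lower bound}\label{s3}

This section is devoted to the following bound.

\begin{theorem}\label{t3}
Let $H$ be a Krull monoid with a prime divisor in each class and with class group $G=C_{n_1}\oplus\ldots\oplus C_{n_r}$, where $1<n_1\mid\ldots\mid n_r$ and $|G|\ge3$. Let $m=2$, or let $m=n_i$ for some $i$ with $3n_i\le n_r$. Then, for all $k\ge1$,
\[
\rho_{2k+1}(H)\ge\D^*(G)+\min\Big\{\Big\lfloor\frac{\D^*(G)}2\Big\rfloor,\ \D^*(G)-n_r+m-1\Big\}+(k-1)\D(G).
\]
\end{theorem}

\begin{corollary}\label{c3}
If in addition $\D(G)=\D^*(G)\ge2(n_r-m)+1$, and in particular if $\D(G)=\D^*(G)\ge2\exp(G)-3$, then
\[
\rho_{2k+1}(H)=k\D(G)+\Big\lfloor\frac{\D(G)}2\Big\rfloor\qquad\text{for all }k\ge1.
\]
\end{corollary}

\begin{proof}
The minimum in Theorem \ref{t3} equals its first entry. Now use Proposition \ref{p2}.2.
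\end{proof}

The inequality $\D^*(G)\ge2\exp(G)-3$ holds as soon as $n_{r-1}=n_r$, and it holds for $C_2^r\oplus C_4$ with $r\ge1$. Thus Theorem \ref{t3} contains \cite[Theorem 4.1]{GGY} and \cite[Theorem 4.4]{GR}.

For $d\ge2$ and $\alpha\ge1$, we say that $G$ has property $\mathbf P(d,\alpha)$ if there are three atoms over $G$, each of length $d$, of the form
\[
U_1=X_1Y_1,\qquad U_2=X_2Y_2,\qquad U_3=u(-X_1)(-X_2),
\]
where $u\in G$ and $|\gcd(Y_1,-Y_2)|\ge\alpha$. In this case $|Y_1Y_2|=d+1$. Moreover, $U_1U_2U_3u^{-1}$ contains $d-1+\alpha$ disjoint atoms of length two, and so
\begin{equation}\label{e31}
\rho_3(G)\ge d+\alpha.
\end{equation}

\begin{lemma}\label{l31}
Let $m\ge2$ and $n\ge3$. Then $C_m$ has $\mathbf P(m,1)$, and $C_m\oplus C_{mn}$ has $\mathbf P(mn+m-1,\,2m-2)$.
\end{lemma}

\begin{proof}
For $C_m=\langle g\rangle$, take $U_1=g^m$, $U_2=U_3=(-g)^m$, $X_1=g^{m-1}$, and $X_2$ trivial.

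Now let $\{e,g\}$ be a basis of $C_m\oplus C_{mn}$ with $e$ of order $m$, and put $h=e+g$. Then $ig+jh=0$ if and only if $m\mid j$ and $mn\mid i+j$. Hence
\[
g^{mn-1}(-h)^{m-1},\qquad h^{mn-1}(-g)^{m-1},\qquad(-g)^{mn-m-1}(-h)^{2m-1}
\]
are zero-sum free. Complete them to atoms $U_1,U_2,U_3$ by one term each, and take $X_1=g^{mn-m-1}$ and $X_2=h^{2m-1}$. Since $n\ge3$, the sequence $g^{m-1}(-h)^{m-1}$ divides both $Y_1$ and $-Y_2$.
\end{proof}

The next lemma develops the construction in \cite[Lemma 4.4]{GGY} into one that can be iterated.

\begin{lemma}\label{l32}
Suppose that $G_1$ has $\mathbf P(d,\alpha)$ and that there is an atom of length $l\in[2,d]$ over $G_2$. Then $G_1\oplus G_2$ has $\mathbf P(d+l-1,\alpha')$, where $\alpha'=\min\{\alpha+l-1,\lfloor(d+l-1)/2\rfloor\}$.
\end{lemma}

\begin{proof}
Let $U_1,U_2,U_3$ be as in the definition, let $v_1\cdot\ldots\cdot v_l$ be an atom over $G_2$, and put $V=v_1\cdot\ldots\cdot v_{l-1}$. Set $\beta=\min\{\alpha,\lfloor(d+1-l)/2\rfloor\}$, and reserve $\beta$ disjoint pairs $(z,-z)$ with $z$ in $Y_1$ and $-z$ in $Y_2$. At least $l$ terms of $Y_1Y_2$ remain, and we select $l$ of them, say $y_1,\ldots,y_l$. If $\beta=0$, then $l=d$, so exactly one term is not selected. In that case we arrange that this term lies in $Y_1$ and that $y_l$ lies in $Y_2$, which is possible since $\alpha\ge1$.

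Replace $y_i$ by $y_i+v_i$ for all $i\in[1,l]$. This adds some $w\in G_2$ to the sum of $Y_1$, and $-w$ to that of $Y_2$. Next add $v_l-w$ to one term of $Y_1$ and $w-v_l$ to one term of $Y_2$. For these two terms we take a reserved pair if $\beta\ge1$, and the unselected term and $y_l+v_l$ if $\beta=0$. Call the resulting sequences $Y_1'$ and $Y_2'$, and put
\[
U_1'=X_1Y_1'V,\qquad U_2'=X_2Y_2'(-V),\qquad U_3'=u'(-X_1)(-X_2)\prod_{i=1}^{l-1}(-y_i-v_i),
\]
where $u'=u+y_1+\ldots+y_{l-1}-v_l$.

These are zero-sum sequences of length $d+l-1$. Each is the product of a sequence that projects to an atom and a zero-sum free sequence in the kernel of the projection. Here we project to $G_1$ for $U_1',U_2'$ and to $G_2$ for $U_3'$. So all three are atoms. The negatives of the terms of $U_3'$ other than $u'$ occur in $U_1'U_2'$. After they are removed, the reserved pairs and the terms of $V$ and $-V$ provide $\beta+l-1=\alpha'$ opposite pairs.
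\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Put $\alpha(d)=\min\{\lfloor d/2\rfloor,\,d-n_r+m-1\}$. Let $G_1=C_{n_r}$ if $m=2$, and $G_1=C_m\oplus C_{n_r}$ otherwise. By Lemma \ref{l31}, $G_1$ has $\mathbf P(d,\alpha(d))$ with $d=\D^*(G_1)$. By Lemma \ref{l32} with $l=n_j\le n_r\le d$, this statement is preserved when a summand $C_{n_j}$ is added to $G_1$. Thus it holds for $G$, and the theorem follows from \eqref{e31} and Proposition \ref{p2}.
\end{proof}

\section{An upper bound for $p$-groups}\label{s4}

We now show that, for $p$-groups and $k=1$, Theorem \ref{t3} is within $\exp(G)/p$ of the truth. Groups of exponent $p$ need no discussion, since they are cyclic or covered by Corollary \ref{c3}.

\begin{theorem}\label{t4}
Let $H$ be a Krull monoid with a prime divisor in each class, whose class group $G$ is a finite $p$-group of exponent $q\ge p^2$. Then
\[
\rho_3(H)\le2\D(G)-q+\frac qp-1.
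\]
\end{theorem}

\begin{corollary}\label{c4}
Let $p$ be an odd prime, and let $G=C_{n_1}\oplus\ldots\oplus C_{n_r}$ be a $p$-group with $r\ge2$, $1<n_1\mid\ldots\mid n_r$, and $n_r\le pn_{r-1}$. Then
\[
\rho_3(G)=\D(G)+\min\Big\{\Big\lfloor\frac{\D(G)}2\Big\rfloor,\ \D(G)-n_r+n_{r-1}-1\Big\}.
\]
\end{corollary}

\begin{proof}
If $n_{r-1}=n_r$, apply Corollary \ref{c3}. Otherwise, combine Theorem \ref{t3} for $m=n_{r-1}$ with Theorem \ref{t4} and Proposition \ref{p2}.
\end{proof}

The polynomial in the following proof was suggested by Bruen's use of multiple zeros in the study of blocking sets \cite{Br}.

\begin{proof}[Proof of Theorem \ref{t4}]
The asserted bound is at least $\D(G)+1$. By Proposition \ref{p2} and Lemma \ref{l2}, we may therefore assume that there is a configuration $W=ABCT$ of length $\rho_3(H)>\D(G)+1$. By \eqref{e21}, $A$, $B$, and $C$ are nontrivial. Delete one term of $C$, and list the remaining terms of $W$ as $w_1,\ldots,w_l$, with $w_1$ in $A$ and $w_2$ in $B$. For $x\in\{0,1\}^l$, let $W_x=\prod_iw_i^{x_i}$, let $(u(x),v(x))$ be its sum, and let $(a(x),a(x))$ be the sum of its terms from $A$.

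Put $m=q/p\ge2$. Choose a basis $e_1,\ldots,e_r$ of $G$ with $e_r$ of order $q$, and let $K=\langle me_r\rangle$. By Lucas' theorem, $\binom{c}{p^j}$ is congruent modulo $p$ to the $j$th base $p$ digit of $c\in\N_0$. Hence $\tau(\sum_ic_ie_i)=\binom{c_r}{m}$ defines a map $\tau\colon G\to\F_p$, and its restriction to $K$ is an isomorphism.

Let $L(x)=\sum_ic_ix_i$ with $c_i\in\N_0$. On $\{0,1\}^l$, the function $\binom{L(x)}j$ is the coefficient of $t^j$ in $\prod_i\big(1+x_i((1+t)^{c_i}-1)\big)$, and so it is an integer polynomial of degree at most $j$. Therefore
\[
y=\tau(u(x)),\qquad z=\tau(v(x)),\qquad\psi=\tau(a(x))-\tau(a(1,\ldots,1))\,x_1x_2
\]
are given by polynomials over $\F_p$ of degree at most $m$. The indicator of the condition $p^e\mid L(x)$ is $\prod_{j<e}\big(1-\binom{L(x)}{p^j}^{p-1}\big)$, which has degree at most $p^e-1$. Consequently, the indicator $\chi$ of the condition $u(x),v(x)\in K$ has degree at most $2(\D^*(G/K)-1)=2(\D(G)-1-q+m)$. Thus
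\[
f=\chi\cdot\Big(1-(y-z)^{p-1}+\psi\sum_{i=0}^{p-2}y^iz^{p-2-i}\Big)
\]
has degree at most $2\D(G)-2-q+m$, and $f(0)=1$.

We claim that $f(x)=0$ for $x\ne0$. We may assume that $u(x),v(x)\in K$. We apply \eqref{e22}, noting that the complement of $W_x$ contains a term of $C$.
\begin{itemize}
\item If $y=z$, then $W_x\mid A$. Neither $W_x$ nor its complement divides $C$, so $y\ne0$. Also $\psi=y$, whence $f(x)=1+(p-1)y^{p-1}=0$.
\item If $y,z$ are distinct and nonzero, then $f(x)=\psi\,(y^{p-1}-z^{p-1})/(y-z)=0$.
\item If exactly one of $y,z$ is zero, then $W_x\mid B$, $W_x\mid C$, or $AB\mid W_x$. In each case $\psi=0$, and so $f(x)=0$.
\end{itemize}
Hence the multilinear polynomial representing $f$ is $\prod_i(1-x_i)$. It follows that $\rho_3(H)-1=l\le2\D(G)-2-q+m$.
\end{proof}

\begin{remark}
The formula in Corollary \ref{c4} does not extend to all noncyclic $p$-groups with $n_r\ge3n_{r-1}$. Let $G=C_2^4\oplus\langle g\rangle$, where $g$ has order $N=2^j\ge64$, and let $e_1,\ldots,e_4$ be a basis of $C_2^4$. Let $h_1,\ldots,h_7\in C_2^4$ be distinct elements outside a subgroup of index two. Each of their nonempty zero-sum subsets has exactly four elements (compare \cite[Section 3]{Wa}). Hence
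\[
S_1=(-g)^{N-5},\qquad S_2=\prod_{i=1}^7(h_i+g),\qquad S_3=g^3\prod_{i=1}^4(e_i+8g)
\]
are zero-sum free, and the sets $\Sigma(S_i)$ are pairwise disjoint. Completing $S_1(-S_2)$, $S_2(-S_3)$, and $S_3(-S_1)$ to atoms shows that $\rho_3(G)\ge N+10$, whereas the formula would give $N+9$.
\end{remark}

\section{The value of $\rho_3$ in rank two}\label{s5}

We come to the main result.

\begin{theorem}\label{t5}
Let $H$ be a Krull monoid with a prime divisor in each class and with class group $G=C_m\oplus C_{mn}$, where $m\ge2$ and $n\ge3$. Put $\eps=\D(C_m^5)-\D^*(C_m^5)$. Then
\[
mn+3m-3\ \le\ \rho_3(H)\ \le\ mn+3m-3+\min\Big\{\Big\lfloor\frac m2\Big\rfloor,\ 2\eps\Big\}.
\]
If $n=3$, then equality holds on the left for every $m$.
\end{theorem}

\begin{corollary}\label{c5}
There is an absolute constant $m_0$ such that, if $m\ge2$ is a prime power or $m\ge m_0$, then
\[
\rho_3(C_m\oplus C_{mn})=mn+3m-3\qquad\text{for all }n\ge3.
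\]
\end{corollary}

\begin{proof}
For prime powers, $\eps=0$ by Proposition \ref{p2}.3. Gao, Geroldinger, Wang, and Zeng \cite[Theorem 1.2]{GGWZ} proved that, for each fixed $r\ge3$, one has $\D(C_m^r)=r(m-1)+1$ for all sufficiently large $m$. So $\eps=0$ for large $m$ as well.
\end{proof}

Thus $\rho_3(G)-\D(G)=2m-2$ does not depend on $n$. The bound in \cite[Theorem 5.1]{GGY} for this difference is $\lfloor\D(G)/2\rfloor-1$, which is about $mn/2$. Our proof does not use the classification of atoms of maximal length.

For the rest of the section, let $G=C_m\oplus C_{mn}$ and $K=mG$, so that $K\cong C_n$ and $G/K\cong C_m^2$. A \emph{block} is a nontrivial sequence over $G$ whose sum lies in $K$. It is \emph{short} if its length is at most $m$, and \emph{minimal} if no proper subsequence is a block. If an atom over $G$ is written as a product of blocks, then the sums of these blocks form an atom over $K$.

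\begin{lemma}\label{l51}
Let $S\in\Fc(G)$ and $j\in[0,m-1]$.
\begin{enumerate}
\item If $|S|\ge2m-1+j$, then $S$ contains a block of length at most $2m-1-j$.
\item Every block of length at least $2m$ contains a short block.
\item If $|S|\ge2m-1+j$ and $S$ contains no short block, then $S$ contains a block of length at least $m+j+1$.
\item Write $S=E_1\cdot\ldots\cdot E_xR_S$, where each $E_i$ is a shortest block in $E_i\cdot\ldots\cdot E_xR_S$ and $R_S$ contains no block. Suppose that $x\ge1$, and put
\[
\lambda_S=|E_1\cdot\ldots\cdot E_x|-mx\qquad\text{and}\qquad\mu_S=|S|-mx.
\]
Then $E_1,\ldots,E_{x-1}$ are short, $\lambda_S\le|E_x|-m\le m-1$, and $\mu_S\le2m-2-|\lambda_S|$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. This is the theorem of Wang and Zhao \cite{WZ} for the group $C_m^2$.

2. and 3. Any $3m-2$ terms over $G$ contain a block of length $m$ or $2m$ (\cite[Theorem 6.7]{GG06}). For 3., apply this to $2m-1+j$ terms of $S$ together with $m-1-j$ zeros. For 2., a block of length $2m$ is a product of two blocks, and lengths above $3m$ are covered by 1. A block of any other length at least $2m$ can be padded to length $3m$ by fewer than $m$ zeros. Passing to a complement if necessary, we find a block of length $m$ in the padded sequence, and we remove the added zeros from it.

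4. If $i<x$ and $E_i$ is not short, then $E_iE_{i+1}$ contains a short block by 2., a contradiction. This gives the bounds for $\lambda_S$. We have $\mu_S=\lambda_S+|R_S|$ and $|R_S|\le2m-2$, which settles the case $\lambda_S\le0$. Otherwise let $l=|E_x|-m\ge\lambda_S$. By 1. with $j=m-l$, we have $|E_xR_S|\le3m-2-l$, and so $|R_S|\le2m-2-2\lambda_S$.
\end{proof}

A \emph{good decomposition} of a block $E$ is a factorization into blocks of length at most $2m-1$, all but the last of which are short. It has at least $\lfloor|E|/m\rfloor$ factors. By Lemma \ref{l51}.2, any disjoint short blocks in $E$ are part of a good decomposition.

Let $\kappa$ generate $K$. For $i\in[1,n]$, the \emph{norm} of $i\kappa$ is $\|i\kappa\|=\|i\kappa\|_\kappa=i$, and the norm of a sequence over $K$ is the sum of the norms of its terms. We call $Y\in\Fc(K)$ \emph{smooth} (with respect to $\kappa$) if $\|Y\|<n$ and $\Sigma(Y)=\{i\kappa\mid i\in[1,\|Y\|]\}$.

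\begin{lemma}\label{l52}
Let $Y,Z\in\Fc(K)$ and $x,y,z\in K$.
\begin{enumerate}
\item If $Y$ is an atom with $2|Y|\ge n+3$, then $\|Y\|_\kappa=n$ for some generator $\kappa$.
\item If $Y$ is zero-sum free, then $|\Sigma(Y)|\ge|Y|$, with equality only if all terms are equal.
\item Let $Y$ be smooth and $Yz$ zero-sum free. Then $\|z\|<n-\|Y\|$. Moreover, $Yz$ is smooth if $\|z\|\le\|Y\|+1$, and hence whenever $2\|Y\|\ge n-2$.
\item If $\|Y\|<\min\{n,2|Y|\}$, then $Y$ is smooth.
\item If $Yxy$ is an atom of norm $n$ with $2|Yxy|\ge n+2$, and $YZ$ is an atom, then $|Z|\le\|x\|+\|y\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. is due to Savchev and Chen \cite{SC} and to Yuan \cite{Yu}, and 3. is immediate from the definition.

2. The partial sums of $Y$ are distinct. If the first two terms differ, then the second term is a further subsum.

4. Let $y_1\le y_2\le\ldots$ be the norms of the terms. If $y_i\ge2+y_1+\ldots+y_{i-1}$ for some $i$, then $\|Y\|\ge(i-1)+(i+1)+2(|Y|-i)=2|Y|$. So 3. applies to each term in turn.

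5. Suppose that $\|Y\|\le n-3$. Since $2|Y|\ge n-2$, the sequence $Y$ is smooth by 4., and $2\|Y\|\ge n-2$. By 3., every zero-sum free sequence containing $Y$ is then smooth, and every atom containing $Y$ has norm $n$. Thus $|Z|\le\|Z\|=\|x\|+\|y\|$.

It remains to exclude that $x=y=\kappa$ and $|Z|\ge3$. In that case $\|YZ\|_{\kappa'}=n$ for some generator $\kappa'$ by 1., and $\|Y\|_{\kappa'}\le n-3$. By the preceding argument, $Y\kappa$ is smooth with respect to $\kappa'$ and $\|Y\kappa^2\|_{\kappa'}=n$. Hence $\|\kappa\|_{\kappa'}\ge2$ and $|\Sigma(Y\kappa)|\le n-2$. But $Y\kappa$ is smooth of norm $n-1$ with respect to $\kappa$ by 4., a contradiction.
\end{proof}

We will use Lemma \ref{l52}.3 repeatedly in the following way. Suppose that the sums of some disjoint blocks of an atom form a smooth sequence $Y$, and that $E$ is a block properly dividing the rest of the atom. Then $Y\sigma(E)$ is zero-sum free, and therefore
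\begin{equation}\label{e50}
1\le\|\sigma(E)\|<n-\|Y\|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t5}]
The lower bound follows from Proposition \ref{p2}.1, Lemma \ref{l31}, and \eqref{e31}. Suppose that it is not attained. Since $\D(G)=mn+m-1$, Lemma \ref{l2} provides a configuration $W=ABCT$ with
\[
\rho_3(H)=|W|=m(n+3)-2+s,\qquad\text{where }s\ge0.
\]
We have to show that $n\ge4$, that $2s+2\le m$, and that $s<2\eps$.

For $W'\mid W$ and $i\in[1,2]$, let $W'^{(i)}$ be the sequence of nonzero terms of $\pi_i(W')$. We identify the terms $(g,g)$, $(g,0)$, $(0,g)$ of $A,B,C$ with $g$. Then
\[
U=W^{(1)}=AB\,T^{(1)},\qquad V=W^{(2)}=AC\,T^{(2)},\qquad\text{and}\qquad B(-C)\,\pi_3(T)
\]
are atoms. In particular, we have the following separation property.
\begin{itemize}
\item[(S)] Let $A_0\mid A$, $B_0\mid B$, and $C_0\mid C$. If two of $-\sigma(A_0)$, $\sigma(B_0)$, $\sigma(C_0)$ coincide, then either the two subsequences are trivial, or $T$ is trivial and neither of the two is proper.
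\end{itemize}
Call $W'\mid W$ \emph{balanced} if it is nontrivial and $\sigma(W')\in K^2$. Since $\D(C_m^4)\le\D(C_m^5)-(m-1)$, any $4m-3+\eps$ terms of $W$ contain a balanced subsequence.

By \eqref{e21}, each of $A,B,C$ has at least $2m-1+s$ terms, and so each is zero-sum free. Decompose them as in Lemma \ref{l51}.4, with $a,b,c\ge1$ blocks respectively. These will be called the \emph{chosen} blocks, and they are minimal. For $X\in\{A,B,C\}$, let $E_X$ be the last chosen block, and let $X'\in\Fc(K)$ consist of the sums of the chosen blocks. We label $A,B,C$ so that
\begin{equation}\label{e51}
a\ge b\ge c,\qquad\lambda_A\le\lambda_B\ \text{ if }a=b,\qquad\lambda_B\le\lambda_C\ \text{ if }b=c.
\end{equation}
The remainder $R=R_AR_BR_CT$ of $W$ is trivial or balanced.

\subsection*{Assertion A} $R$ is balanced.

\begin{proof}[Proof of Assertion A]
Suppose that $R$ is trivial, so that $|W|=m(a+b+c)+\lambda_A+\lambda_B+\lambda_C$. By (S), any two of the subsets $\Sigma(-A')$, $\Sigma(B')$, $\Sigma(C')$ of $K\setminus\{0\}$ share only the element $\sigma(B)$. So $a+b+c\le n+1$ by Lemma \ref{l52}.2. As each $\lambda_X$ is at most $m-1$, equality must hold. Consequently, each of $A',B'$ has all its terms equal, and $\lambda_A+\lambda_B+\lambda_C\ge2m-2$.

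Suppose that $c\ge2$. Then $n\ge3c-1\ge2c+1$, so the atom $A'B'$ satisfies $2|A'B'|\ge n+3$. For a suitable generator we obtain $\|A'B'\|-|A'B'|=c-1$. But this difference is a nonnegative integer combination of $a$ and $b$, which is impossible. Hence $c=1$.

Now $C$ is a minimal block of length $2m-1$, so $\Sigma(C)$ meets every coset of $K$. Also $\lambda_A+\lambda_B\ge m-1$, whence $|E_AE_B|\ge3m-1\ge2m+1$. After deleting one term from each of $E_A$ and $E_B$, we still find a block $A_0B_0$ with $A_0\mid E_A$ and $B_0\mid E_B$. By minimality, $\sigma(B_0)\notin K$. Adding the other chosen blocks one at a time shows that the coset $\sigma(B_0)+K$ contains at least $a$ elements of $\Sigma(-A)$ and at least $b$ elements of $\Sigma(B)$. It also meets $\Sigma(C)$. So (S) gives $a+b+1\le n$, a contradiction.
\end{proof}

If $T$ is trivial, then $-\sigma(A)=\sigma(B)=\sigma(C)$, and this element lies outside $K$ by Assertion A. Thus (S) shows in all cases that
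\begin{equation}\label{e52}
\Sigma(-A)\cap K,\quad\Sigma(B)\cap K,\quad\Sigma(C)\cap K\quad\text{are disjoint subsets of }K\setminus\{0\}.
\end{equation}
Hence $k=n-a-b-c$ is positive, and $n\ge4$. Note that no balanced subsequence of $R$ divides $A$, $B$, or $C$. In particular, $R^{(1)}$ and $R^{(2)}$ are blocks.

Take any good decompositions of $R^{(1)}$ and $R^{(2)}$, with $t_1$ and $t_2$ factors. Together with the chosen blocks, they give atoms $U'$ and $V'$ over $K$, where $A'B'\mid U'$, $A'C'\mid V'$, $|U'|=a+b+t_1$, and $|V'|=a+c+t_2$. By Lemma \ref{l51}.4,
\begin{equation}\label{e53}
|U|=|W|-mc-\mu_C\ge m(n+1-c)+|\lambda_C|,
\end{equation}
and so $|R^{(1)}|\ge m(k+1)+|\lambda_C|-\lambda_A-\lambda_B$. The same holds for $V$ with $B$ and $C$ interchanged. Therefore $t_1,t_2\ge\max\{1,k-1\}$. By \eqref{e51}, we even have $t_1\ge k$ if $b=c$, and $t_2\ge k$ if $a=b$.

Suppose that $\|U'\|=n$ for some generator, and that $2|U'|\ge n+2$. Let $X\in\{A,B\}$ have $x$ chosen blocks. Among the other blocks in our factorization of $U$, all but two are short. Let $E$ be the product of these two. By Lemma \ref{l52}.5, applied to a good decomposition of $E$, the norms of their sums add up to at least $\lfloor|E|/m\rfloor$. Hence
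\begin{equation}\label{e54}
\|X'\|\le n-\Big\lfloor\frac{|U|-mx-\lambda_X}m\Big\rfloor\le
\begin{cases}x+c-1&\text{if }\lambda_X\le|\lambda_C|,\\ x+c&\text{otherwise.}\end{cases}
\end{equation}
Likewise, if $\|V'\|=n$ and $2|V'|\ge n+2$, then for $X\in\{A,C\}$ we have
\begin{equation}\label{e55}
\|X'\|\le n-\Big\lfloor\frac{|V|-mx-\lambda_X}m\Big\rfloor\le
\begin{cases}x+b-1&\text{if }\lambda_X\le|\lambda_B|,\\ x+b&\text{otherwise.}\end{cases}
\end{equation}

\subsection*{Assertion B} After relabelling if $n=4$ (keeping $\lambda_A\le\lambda_B$), we have $c=1$, and there is a generator $\kappa$ of $K$ with $B'=\kappa^b$ and $\sigma(E_C)=(b+1)\kappa$. For all choices of the good decompositions, $\|U'\|_\kappa=\|V'\|_\kappa=n$ and $2|U'|,2|V'|\ge n+2$. If $n\ge5$, then $2|U'|\ge n+3$.

\begin{proof}[Proof of Assertion B]
If $n=4$, then $a=b=c=1$. By \eqref{e52}, we may relabel so that $\sigma(E_C)$ has order two and $\lambda_A\le\lambda_B$. Then $A'=B'=\kappa$ for a generator $\kappa$. All terms of an atom of length four over $C_4$ are equal. So $V'=\kappa^2(2\kappa)$, and $U'$ is $\kappa^2(2\kappa)$ or $\kappa^4$.

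Let $n\ge5$. We have $2t_i\ge k$, with equality only if $t_i=1$. The bounds for $t_1$ and $t_2$ give
\[
2|U'|-n=a+(b-c)+(2t_1-k)\ge3,\qquad 2|V'|-n=c+(a-b)+(2t_2-k)\ge2,
\]
and equality in the second estimate requires $c=t_2=1$. By Lemma \ref{l52}.1, there is a generator $\kappa$ with $\|U'\|_\kappa=n$. By \eqref{e51} and \eqref{e54}, $\|A'\|_\kappa\le\min\{2a-1,a+b\}$. In particular, $A'$ is smooth.

We claim that $\|V'\|_\kappa=n$. If $c=t_2=1$, then $V'$ consists of $A'$ and two more terms, and the claim follows from Lemma \ref{l52}.3. Otherwise $\|V'\|_{\kappa'}=n$ for some generator $\kappa'$, and \eqref{e51} and \eqref{e55} give $\|A'\|_{\kappa'}\le\min\{2a-1,a+b\}$. Thus both $\kappa$ and $\kappa'$ occur in $A'$, and some term $z$ of $A'$ has $\|z\|_\kappa+\|z\|_{\kappa'}\le3$. If $\kappa\ne\kappa'$, then one of these generators is twice the other, and so one has norm $(n+1)/2$ with respect to the other. This gives $a+(n-1)/2\le a+b$, contrary to $n\ge2b+2$. The claim follows.

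By \eqref{e54} and \eqref{e55}, $\|B'\|$ and $\|C'\|$ are at most $b+c$. So the disjoint sets $\Sigma(B')$ and $\Sigma(C')$ lie in $\{\kappa,\ldots,(b+c)\kappa\}$. By Lemma \ref{l52}.2, they partition this set, and each of $B',C'$ has all its terms equal. If $C'=\kappa^c$, then the terms of $B'$ equal $(c+1)\kappa$, and $b(c+1)\le b+c$. This forces $b=c=1$ and $\|B'\|=2$, contrary to \eqref{e51} and \eqref{e54}. Hence $B'=\kappa^b$, the terms of $C'$ equal $(b+1)\kappa$, and $c=1$. As $B'$ determines $\kappa$, this generator does not depend on the good decompositions.
\end{proof}

From now on, norms and smoothness refer to $\kappa$. Since $|V|=|W|-mb-\mu_B$, the first inequality of \eqref{e55} for $X=C$ gives
\begin{equation}\label{e56}
\mu_B+\lambda_C\ge2m-1+s,\qquad\text{and hence}\qquad\lambda_C\ge|\lambda_B|+s+1.
\end{equation}
On the other hand, $2m-1+s\le|C|=m+\mu_C\le3m-2-\lambda_C$. So $\lambda_C\le m-1-s$, and we have proved that $2s+2\le m$.

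It remains to derive a contradiction from $s\ge2\eps$, which we now assume. By \eqref{e54}, $\|A'\|\le a+1$. If $a=b$, then $\lambda_A\le\lambda_B<\lambda_C$, and so $A'=\kappa^a$. In any case $\kappa^b\mid A'$, and thus $A'$, $A'B'$, and $A'C'$ are smooth. Put
\[
h=n-\|A'\|-b-1\ge1\qquad\text{and}\qquad\lambda=\lambda_A-m(\|A'\|-a).
\]
If $\lambda\ge0$, then $A'=\kappa^a$ and $\lambda=\lambda_A$. In general,
\begin{equation}\label{e57}
|R|=m(h+3)-2+s-(\lambda+\lambda_B+\lambda_C).
\end{equation}

Each contradiction below comes from the first line of \eqref{e22}. As subsequences of $W$, the chosen blocks of $B$ have sum $(\kappa,0)$, and $E_C$ has sum $(0,(b+1)\kappa)$. Given a subsequence with sum $(i\kappa,j\kappa)$, we \emph{equalize} it by adjoining $j-i$ blocks of $B$ if $j-i\in[0,b]$, and by adjoining $E_C$ and $b+1+j-i$ blocks of $B$ if $j-i\in[-2,-1]$. The adjoined blocks must of course be disjoint from it. The sum of the result has equal coordinates, so the result or its complement must divide $A$.

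\subsection*{Assertion C} Let $F_A$ be a chosen block of $A$, and let $F_B\mid E_BR_B$ be a minimal block. If every block properly dividing $F_AF_B$ has sum $\kappa$, then $|F_AF_BE_C|\le4m-1+\eps$.

\begin{proof}[Proof of Assertion C]
Otherwise, delete one term from each of the three blocks, and choose a balanced subsequence $W_1$ of what remains. If $W_1$ missed one of the three blocks, then its parts in the other two would have sums in $K$, contrary to their minimality. So $W_1$ meets all three, and so does its complement $W_2$ in $F_AF_BE_C$. By hypothesis, $\sigma(W_\nu)=(\kappa,j_\nu\kappa)$ with $j_\nu\in[1,n]$ for $\nu\in[1,2]$.

Removing $\sigma(F_A)=\kappa$ and $\sigma(E_C)$ from $V'$ leaves a sequence of norm $n-b-2$, which is smooth by Lemma \ref{l52}.4. By \eqref{e50}, $j_1\in[1,b+1]$, and so $j_1+j_2=b+2$. Hence $j_\nu\le b$ for some $\nu$. We can equalize $W_\nu$ using only the first $b-1$ chosen blocks of $B$. The result and its complement both meet $C$, a contradiction.
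\end{proof}

\smallskip\noindent
CASE 1: \ $h\ge2$.

Here $n\ge5$, so $U'\kappa^{-2}$ is smooth of norm $n-2$ by Lemma \ref{l52}.4. Let $F_A=E_A$ if $A'=\kappa^a$, and otherwise let $F_A$ be any chosen block of $A$ with sum $\kappa$. In either case $|F_A|\ge m+\lambda$. By \eqref{e50}, Assertion C applies with $F_B=E_B$. It gives $\lambda+\lambda_B+\lambda_C\le m-1+\eps$, and so \eqref{e57} yields
\[
|R|\ge m(h+2)-1+\eps.
\]

We claim that there are a subsequence $\Delta\mid R$ with $|\Delta|\le m(h-2)$ and smooth sequences $Y_1,Y_2$ with
\[
\|Y_1\|\ge n-4\qquad\text{and}\qquad\|Y_2\|\ge n-3,
\]
where $Y_1$ and $Y_2$ arise from $A'B'$ and $A'C'$ by adjoining the sums of disjoint blocks in $\Delta^{(1)}$ and $\Delta^{(2)}$ respectively. Since $|R_BR_C|\le4m-4$, we have $|R_AT|>m(h-2)$. So such blocks never exhaust $R^{(1)}$ or $R^{(2)}$.

We have $\|A'B'\|=n-h-1$ and $\|A'C'\|=n-h$, so for $h\le3$ we take $\Delta$ trivial. Let $h\ge4$. Disjoint short blocks of $R^{(i)}$ are part of a good decomposition. Since $|U'|\ge n-2$, $|V'|\ge n-b-1$, and $\|C'\|=b+1$, Assertion B shows that their sums have norm at most $3$. Adjoining them therefore preserves smoothness, by Lemma \ref{l52}.3. For $h=4$, let $\Delta$ consist of the terms underlying one short block of $R^{(1)}$ and one of $R^{(2)}$. For $h\ge5$, choose $\Delta\mid R_AT$ of length $m(h-2)$. By Lemma \ref{l51}.1, each $\Delta^{(i)}$ contains $h-3$ disjoint blocks, of which the first $h-4$ are short. After adjoining the short ones, both norms are at least $n-5$. As $n\ge h+3\ge8$, the last block also preserves smoothness. This proves the claim.

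Outside $\Delta$, the sequence $R$ has at least $4m-1+\eps$ terms, including one from $R_AT$. Delete such a term, and choose a balanced subsequence $W'$ of the rest. Both $W'^{(1)}$ and $W'^{(2)}$ are nontrivial. By \eqref{e50}, applied to $Y_1$ and $Y_2$, we have $\sigma(W')=(i\kappa,j\kappa)$ with $i\in[1,3]$ and $j\in[1,2]$. So $W'$ can be equalized. But $W'$ and its complement in $R$ are balanced, and hence neither divides $A$. This is a contradiction.

\smallskip\noindent
CASE 2: \ $h=1$.

We first show that
\begin{equation}\label{e58}
2\lambda_X<\lambda+\lambda_B+\lambda_C
\end{equation}
holds for $X=C$, and also for $X=A$ provided that $\lambda>\lambda_C$. In the latter situation $A'=\kappa^a$, $\lambda=\lambda_A$, and $a>b$.

Suppose that \eqref{e58} fails, and put $l=|E_X|-m\ge\lambda_X\ge1$. By the choice of $E_X$ and Lemma \ref{l51}.2, all blocks in $E_XR_X$ have length in $[m+l,2m-1]$. Since $R^{(1)}$ is a block and $R_A$ is not, there is a term $w$ of $R_BT$. Map the terms of $RE_Xw^{-1}$ to $(G/K)^2\oplus\Z/m\Z\cong C_m^5$, with last coordinate $1$ for the terms from $X$ and $0$ for the others. Adjoin $l-1$ copies of $(0,-1)$. By \eqref{e57}, the resulting sequence has length
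\[
5m-4+s+2l-(\lambda+\lambda_B+\lambda_C)\ge\D(C_m^5).
\]
A nontrivial zero-sum subsequence yields a balanced $W'\mid RE_Xw^{-1}$ whose number of terms from $X$ lies in $[0,l-1]$ modulo $m$. So $W'$ does not divide $X$, and hence it divides none of $A,B,C$. Its complement in $RE_X$ is balanced and contains $w$, so it too divides none of $A,B,C$. Thus $W'^{(\nu)}$ is a block properly dividing $(RE_X)^{(\nu)}$ for $\nu\in[1,2]$.

Write $\sigma(W')=(i\kappa,j\kappa)$ with $i,j\in[1,n]$, and apply \eqref{e50}. If $X=C$, we use the smooth sequences $A'B'$ and $A'$, of norms $n-2$ and $n-b-2$, and obtain $i=1$ and $j\in[1,b+1]$. If $X=A$, we use the smooth sequences $\kappa^{a+b-1}$ and $\kappa^{a-1}C'$, of norms $n-3$ and $n-2$, and obtain $i\in[1,2]$ and $j=1$. In both situations $W'$ can be equalized, and $w$ stays in the complement. This contradiction proves \eqref{e58}.

For $X=C$ we obtain $\lambda+\lambda_B>\lambda_C$. So $\lambda>0$ by \eqref{e56}, whence $A'=\kappa^a$ and $n=a+b+2$. If $\lambda_B\le0$, then $\lambda>\lambda_C$, which contradicts \eqref{e58} for $X=A$. Thus $\lambda_B>0$, and $E_BR_B$ contains no short block. By \eqref{e56},
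\[
|E_BR_B|\ge m+\mu_B\ge2m-1+(m+s-\lambda_C),\qquad\text{where }m+s-\lambda_C\in[1,m-1].
\]
By Lemma \ref{l51}.3, $E_BR_B$ contains a block $F_B$ of length at least $2m+s+1-\lambda_C$. It is minimal, because by Lemma \ref{l51}.2 all blocks in $E_BR_B$ have length in $[m+1,2m-1]$. Now $|E_AF_BE_C|\ge4m+2+s$. This contradicts Assertion C, once we have checked that every block properly dividing $E_AF_B$ has sum $\kappa$.

We have $\Sigma(-A')\cup\Sigma(C')=\{(b+1)\kappa,\ldots,(n-1)\kappa\}$. So \eqref{e52} shows that $\sigma(F_B)+i\kappa\in\{\kappa,\ldots,b\kappa\}$ for all $i\in[0,b-1]$, and hence $\sigma(F_B)=\kappa$. The complement of $E_AF_B$ in $U$ is therefore a product of $n-4$ chosen blocks with sum $\kappa$ and one block $Z$ with sum $2\kappa$. If $n\ge5$, then $\kappa^{n-4}(2\kappa)$ is smooth, and \eqref{e50} finishes the proof.

Finally, let $n=4$, and write $|U|=4m+\delta$. By \eqref{e53}, $\lambda_C\le\delta\le m-1$. For $n=4$, the derivation of \eqref{e56} remains valid with $A$ and $B$ interchanged. Hence
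\[
4m+\delta\ge2m+\mu_A+\mu_B\ge6m-2-2\lambda_C,
\]
and so $2\delta\ge2\lambda_C\ge m-1$. Call a block in $U$ \emph{small} if its length is at most $m+\delta$. If a small block and a short block are disjoint, then they leave at least $2m$ terms. So they belong to a factorization of $U$ into four blocks, and thus they have the same sum. By Lemma \ref{l51}.1, every small block is disjoint from a short one. Since $2m+\delta\ge2m-1+(m-1-\delta)$, the same lemma shows that any two short blocks are disjoint from a common small block. Hence all small blocks have the same sum. This sum is $\kappa$, because $|E_A|=m+\lambda_A<m+\lambda_C$.

As $\sigma(Z)=2\kappa$, the block $E_AF_B$ is not a product of three blocks, and so $|E_AF_B|\le3m-1$. Whenever it is written as a product of two blocks, the shorter one is therefore small, and both have sum $\kappa$. This completes the proof.
\end{proof}

\end{document}
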